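\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Expanding universes with a coupled scalar field near a minimum of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The late time distribution of energy is determined for flat and negatively curved Friedmann-Robertson-Walker (FRW) models containing a perfect fluid and a scalar field nonminimally coupled to it. The field approaches a zero minimum of the potential, $V\sim|\phi|^{n}$, of any real order $n>1$. We prove that the equation of state parameter $\gamma$ has two thresholds. Below $\gamma_c$ the fluid always dominates over the field, and above it the field almost always dominates over the fluid. Here $\gamma_c=2n/(n+2)$, except in negatively curved models with $n>4$, where $\gamma_c=2n/(3n-6)$. If the coupling does not vanish at the minimum, then below $\gamma_\ell=(1-1/n)\gamma_c$ every solution locks onto the moving minimum of the effective potential, whereas for $\gamma\geq\gamma_\ell$ exactly one flat solution does so. The threshold values are included and no term of the potential is neglected. The results apply to the conformal frame of $f(R)=R+\xi|R|^{m}$ for all $\xi>0$ and $m>1$.
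\end{abstract}

\section{Introduction}

A scalar field that has driven a period of accelerated expansion often ends near a minimum of its potential. If the minimum value is zero, both the energy density $\epsilon$ of the field and the energy density $\rho$ of ordinary matter decay, and the late universe is governed by the one that decays more slowly. As the potential is not known, it is desirable to decide this competition from the local form of the minimum alone.

In this paper we do so for expanding flat and negatively curved FRW models, with a fluid obeying
\[
p=(\gamma-1)\rho,\qquad 0<\gamma\leq2,
\]
which exchanges energy with the field at the rate $\alpha(\phi)\rho\dot\phi$. Such a coupling is present in scalar-tensor and chameleon theories. It also arises in $f(R)$ gravity, where the conformal transformation $\widetilde g_{\mu\nu}=f_R\,g_{\mu\nu}$, $f_R=df/dR$, leads to the Einstein equations with \cite{migi,gimi}
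\begin{equation}
\phi=\sqrt{\tfrac32}\ln f_R,\qquad V=\frac{Rf_R-f}{2f_R^{2}},\qquad\alpha=\frac{4-3\gamma}{\sqrt6}.\label{conf}
\end{equation}

For flat models and a nondegenerate minimum, Miritzis and Giamb\`o \cite{migi} argued by averaging that the fluid dominates if $\gamma<1$ and the field if $\gamma>1$. The proof in \cite{gimi} is written for a quadratic potential and allows at most one exceptional solution. It leaves open the existence of that solution, the case $\gamma=1$, and degenerate minima, for which the same threshold was expected. Negatively curved models with a nondegenerate minimum and $\gamma\neq2/3$ were treated in \cite{gmp}. Alho, Hell and Uggla \cite{ahu} proved that the threshold is $2n/(n+2)$ for flat models with an exact even monomial $\phi^n$ and no coupling. A friction-like interaction, which exerts no force on a field at rest, was studied in \cite{abm}. Recent averaging results for coupled models with nearly harmonic oscillations can be found in \cite{lemi,lkm}.

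Several exponents that appear below are known from approximate calculations. The law $\epsilon\propto a^{-6n/(n+2)}$ for free oscillations is due to Turner \cite{turn}, and the corresponding threshold in $R+\xi R^m$ gravity was obtained by averaging in \cite{bit}. For a Brans-Dicke field with dust, Perivolaropoulos \cite{peri} compared the amplitude of free oscillations with the displacement of the minimum caused by matter. He found, heuristically and numerically, a transition at $n=4$, which is the case $\gamma_\ell=1$ of our second threshold. Scaling solutions of an uncoupled test field on a power-law background, and the critical power at which they replace oscillations, were described in \cite{lisc,ent}.

Our contribution is a classification, with proofs, for the full coupled equations and every $n>1$ (Theorems \ref{main} and \ref{lock}). It settles the three questions left open in \cite{gimi}, and it shows that negative curvature changes the threshold when $n>4$. The obstacle to averaging noted in \cite{migi} is that the force $\alpha\rho$ need not be small compared with the restoring force. We shall see that for $\gamma<\gamma_\ell$ and $\alpha(0)\neq0$ the two forces are in fact asymptotically equal along every solution. We therefore work with corrected energy functions, whose estimates hold whether or not the field oscillates.

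\section{Flat and negatively curved FRW with a minimum of arbitrary order}

With $8\pi G=1$, $H=\dot a/a$, $k\in\{0,-1\}$ and $\epsilon=\frac12y^2+V(\phi)$, the field equations are \cite{gimi,gmp}
\begin{align}
\dot\phi&=y, & \dot y&=-3Hy-V_\phi+\alpha(\phi)\rho,\notag\\
\dot\rho&=-3\gamma H\rho-\alpha(\phi)\rho y, & \dot H&=-\frac12y^2-\frac\gamma2\rho+\frac{k}{a^2},\label{sys}
\end{align}
with the constraint $3H^2+3k/a^2=\epsilon+\rho$. We assume that on a compact interval around $\phi=0$, to which $\phi$ is restricted from now on,
\begin{equation}
V(\phi)=|\phi|^{n}g(\phi),\qquad n>1,\qquad g>0,\label{pot}
\end{equation}
and that $g$ and $\alpha$ are smooth. We put $\lambda=ng(0)$ and $\alpha_0=\alpha(0)$. Every zero minimum of finite order of a smooth potential has the form (\ref{pot}).

By a \emph{solution} we mean one with $H>0$, $\rho>0$ and $(\phi,y,\rho,H)\to0$ as $t\to\infty$. For $C^2$ potentials this equilibrium is known to be asymptotically stable among expanding models \cite{gimi,gmp}; for $n<2$ see Remark \ref{stab}. The equation for $\rho$ integrates to
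\begin{equation}
\rho=\sigma A(\phi),\qquad\sigma=ca^{-3\gamma},\qquad A(\phi)=\exp\Big(-\int_0^\phi\alpha\Big),\label{rho}
\end{equation}
with a constant $c>0$. Hence $a\to\infty$ and $\rho/\sigma\to1$. We take $N=\ln a$ as time and denote $d/dN$ by a prime. Then (\ref{sys}) is equivalent to the nonautonomous planar system
\begin{equation}
\phi'=\frac yH,\qquad y'=-3y-\frac{U_\phi}{H},\qquad 3H^2=\frac12y^2+U+\frac{3|k|}{a^2},\label{plane}
\end{equation}
where $U=V+\sigma A$ is the effective potential.

We keep $c$ fixed. For $k=0$ this only normalizes $a$, and solutions of (\ref{plane}) correspond one-to-one to orbits of (\ref{sys}). For $k=-1$ the statements hold for each value of the first integral $c$. We write $X\lesssim Y$ for $X\leq\mathrm{const}\cdot Y$, and $X\asymp Y$ if also $Y\lesssim X$. Exponential growth and decay refer to the time $N$.

\begin{lemma}\label{liou}
The initial value problem for (\ref{plane}) has a unique solution, and the flow preserves the measure $a^3\,d\phi\,dy$.
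\end{lemma}

\begin{proof}
For $n\geq2$ the vector field is $C^1$. Since $6HH_\phi=U_\phi$ and $6HH_y=y$, its divergence is $-3$, and Liouville's theorem applies.

For $n<2$ uniqueness has to be checked only for data $(0,y_0)$ at a time $N_0$. If $y_0=\alpha_0=0$, then $\epsilon'=-3y^2+\alpha\rho y/H=O(\epsilon)$ locally, so $\epsilon\equiv0$. Otherwise any two integral curves with these data have $\phi$ asymptotic to the same nonzero multiple of $N-N_0$ or of $(N-N_0)^2$. With $\tau=|N-N_0|$, their differences therefore satisfy $|\Delta V_\phi|\lesssim\tau^{2n-4}|\Delta\phi|$. Let $S$ be the maximum of $|\Delta y|$ between $N_0$ and $N$. The first equation gives $|\Delta\phi|\lesssim\tau S$, and the second then gives $S\lesssim(\tau+\tau^{2n-2})S$. Thus $S=0$ for small $\tau$. Finally, approximate $V$ in $C^1$ by smooth potentials. By uniqueness the flows and their inverses converge locally uniformly, so the invariance of the measure passes to the limit.
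\end{proof}

This measure is a version of the one introduced in \cite{ghs}. We call a family of solutions \emph{null} if its data $(\phi,y)$ at each time have zero area, and \emph{almost every} means outside a null family.

Three decay rates compete in the problem:
\begin{equation}
q_0=\frac{6}{n+2},\qquad b=\frac{3\gamma}{n-1},\qquad
\beta=\begin{cases}2/(n-2),&k=-1\text{ and }n>2,\\ \infty,&\text{otherwise.}\end{cases}\label{rates}
\end{equation}
Free oscillations have amplitude of order $a^{-q_0}$. For $\alpha_0\neq0$ the minimum of $U$ lies at a distance of order $a^{-b}$ from the origin. At amplitude $a^{-\beta}$ the frequency of the field is comparable with the curvature scale $1/a$.

\begin{proposition}\label{alt}
Let $q=\min\{b,\beta\}$.
\begin{enumerate}
\item[(i)] If $q<q_0$, every solution has $\epsilon=O(a^{-nq})$.
\item[(ii)] If $q=q_0$, every solution has $\epsilon=O(a^{-nq+\eta})$ for all $\eta>0$.
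\item[(iii)] If $q>q_0$, every solution has either $\epsilon=O(a^{-nq})$ or $a^{nq_0}\epsilon\to C\in(0,\infty)$. The solutions of the first kind form a null family, and every $C\in(0,\infty)$ occurs.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=\epsilon^{1/n}$. Then $|\phi|\lesssim r$, $|y|\lesssim r^{n/2}$ and $|\rho-\sigma|\lesssim\sigma r$. The field equations give $|H'|\leq3H$ and
\begin{align*}
(\epsilon+\rho-\sigma)'&=-3y^2-3\gamma(\rho-\sigma),\\
(H\phi y)'&=y^2-\phi V_\phi+\alpha\rho\phi+(H'-3H)\phi y.
\end{align*}
We correct the energy by the virial term and set
\[
G=\epsilon+\rho-\sigma+q_0H\phi y.
\]
Since $\phi V_\phi=nV+O(r\epsilon)$ and $3-q_0=nq_0/2$,
\begin{align}
|G-\epsilon|+|G'+nq_0\epsilon|&\lesssim r\epsilon+\sigma r+Hr^{1+n/2}\label{vir}\\
&\lesssim r\epsilon+\sigma r+|k|a^{-1}r^{1+n/2}.\notag
\end{align}
The second line follows from $H\lesssim\epsilon^{1/2}+\sigma^{1/2}+|k|a^{-1}$.

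Let $Z=a^{nq}\epsilon$, and let $r$ and $a^{-1}$ be small. As $q\leq b$, we have $a^{nq}\sigma r\lesssim Z^{1/n}$. The quantity $|k|a^{nq-1}r^{1+n/2}$ is at most $a^{-1}Z$ if $n\leq2$. If $n>2$ it is at most $Z^{1/2+1/n}$, because $q\leq\beta$. Thus $a^{nq}$ times the error in (\ref{vir}) is $O\big((r+a^{-1})Z+(1+Z)^\theta\big)$ for some $\theta\in(0,1)$. For a large constant $K$, the function $Y=a^{nq}G+K$ therefore satisfies $Y\asymp1+Z$ and
\begin{equation}
\Big|\frac ZY-1\Big|+\big|(\ln Y)'-\nu\big|\lesssim r+a^{-1}+Y^{\theta-1},\qquad\nu=n(q-q_0).\label{key}
\end{equation}
The constants do not depend on the solution.

Along a solution $r+a^{-1}\to0$. Hence, given $\eta>0$, we have $|(\ln Y)'-\nu|\leq\eta$ whenever $N$ and $Y$ are both large enough. If $\nu<0$, it follows that $Y$ is bounded. If $\nu=0$, it follows that $Y=O(e^{\eta N})$. This proves (i) and (ii).

Let $\nu>0$. If $Y$ is bounded, then $\epsilon=O(a^{-nq})$. If not, the solution enters a region of large $N$ and $Y$ in which $(\ln Y)'\geq\nu/2$, and it cannot leave this region. Then $Y$ grows exponentially and $(\ln Y)'\to\nu$, so $\epsilon\lesssim a^{-nq}Y$ decays exponentially. The right hand side of (\ref{key}) is now integrable. Consequently $e^{-\nu N}Y$ has a finite positive limit, and $a^{nq_0}\epsilon=e^{-\nu N}Z$ has the same limit.

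For fixed $L$ and $N_0$, consider the solutions with $\epsilon\leq La^{-nq}$ for all $N\geq N_0$. At time $N$ they occupy an area $O(a^{-q(n+2)/2})=o(a^{-3})$. By Lemma \ref{liou} they form a null family, and so does the union over integer $L$ and $N_0$.

It remains to realize a given $C$. At a large time $N_1$ take $\phi=0$, $y>0$ and $a^{nq_0}\epsilon=\Gamma\in[C/2,2C]$. Since $\epsilon+\rho$ decreases, the integral curve exists for all $N\geq N_1$ and stays where (\ref{key}) holds. As $Y(N_1)\asymp e^{\nu N_1}$ is large, the inequality $|(\ln Y)'-\nu|\leq\frac12\min\{\nu,nq_0\}$ persists. Therefore
\[
Y\geq Y(N_1)e^{\nu(N-N_1)/2},\qquad\epsilon\lesssim\epsilon(N_1)e^{-nq_0(N-N_1)/2}.
\]
The integral over $[N_1,\infty)$ of the right hand side of (\ref{key}) thus converges uniformly in $\Gamma$, and tends to zero as $N_1\to\infty$. So $\lim a^{nq_0}\epsilon$ is a continuous function of $\Gamma$, equal to $\Gamma(1+o(1))$ uniformly. For large $N_1$ it takes the value $C$.
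\end{proof}

\begin{remark}\label{stab}
Suppose only that $\epsilon$ and $a^{-1}$ are sufficiently small at one time. They remain small because $\epsilon+\rho$ decreases, and (\ref{key}) gives $(\ln Y)'\leq nq-nq_0/2$ whenever $Y$ is large. Hence $\epsilon\to0$. For every $n>1$, all such data therefore give solutions in our sense.
\end{remark}

\section{Energy exchange}

We define the two thresholds by
\begin{equation}
\gamma_c=\frac n3\min\{q_0,\beta\}=
\begin{cases}\dfrac{2n}{n+2},&k=0\text{ or }n\leq4,\\[3mm]\dfrac{2n}{3(n-2)},&k=-1\text{ and }n\geq4,\end{cases}
\qquad\gamma_\ell=\frac{n-1}{n}\gamma_c.\label{thr}
\end{equation}
Note that $\gamma-\gamma_\ell$ has the sign of $b-\min\{q_0,\beta\}$. The first theorem holds for any coupling.

\begin{theorem}\label{main}
Assume (\ref{pot}), and let $k\in\{0,-1\}$ and $0<\gamma\leq2$.
\begin{enumerate}
\item[(a)] If $\gamma<\gamma_c$, then $\epsilon/\rho\to0$ for every solution.
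\item[(b)] If $\gamma>\gamma_\ell$ and $(k,n)\neq(-1,4)$, then for almost every solution
\begin{equation}
a^{3\gamma_c}\epsilon\to C\in(0,\infty).\label{law}
\end{equation}
If $k=0$ or $n<4$, every $C$ occurs. If $k=-1$ and $n>4$, then $C=\frac{3\beta}{n}\big(\beta(2-\beta)/\lambda\big)^{\beta}$. If $\gamma>\gamma_\ell$ and $(k,n)=(-1,4)$, almost every solution has $\epsilon\asymp a^{-3\gamma_c}=a^{-4}$.
\item[(c)] If $k=-1$, every solution has $\epsilon/(3H^2)\to0$, and $\rho/(3H^2)$ tends to $1$, $c/(c+3)$ or $0$ according as $\gamma<2/3$, $\gamma=2/3$ or $\gamma>2/3$.
\end{enumerate}
In particular, almost every solution has $\epsilon/\rho\to\infty$ if $\gamma>\gamma_c$, and $\epsilon\asymp\rho$ if $\gamma=\gamma_c$.
\end{theorem}

When $\alpha_0\neq0$ more can be said. Replacing $\phi$ by $-\phi$ if necessary, we suppose that $\alpha_0>0$ and set
\begin{equation}
s=\Big(\frac{\alpha_0\sigma}{\lambda}\Big)^{1/(n-1)},\qquad\omega=\sqrt\lambda\,s^{(n-2)/2},\qquad\phi=su,\qquad y=s\omega v,\label{resc}
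\end{equation}
\[
P(u)=\frac{|u|^n-1}{n}-(u-1).
\]
The function $P$ is convex and vanishes only at its minimum $u=1$. We call a solution \emph{locked} if $(u,v)\to(1,0)$. Along a locked solution the field is determined to leading order by the fluid,
\begin{equation}
\phi\sim\Big(\frac{\alpha_0\rho}{\lambda}\Big)^{1/(n-1)},\qquad\epsilon\sim\frac\lambda n\Big(\frac{\alpha_0\rho}{\lambda}\Big)^{n/(n-1)},\label{locked}
\end{equation}
and the fluid dominates over it.

\begin{theorem}\label{lock}
Assume in addition that $\alpha_0\neq0$.
\begin{enumerate}
\item[(a)] If $\gamma<\gamma_\ell$, every solution is locked.
\item[(b)] Let $\gamma\geq\gamma_\ell$ and $b<\beta$; the latter is automatic if $k=0$ or $n\leq2$. Then exactly one solution is locked. If $\gamma>\gamma_\ell$, every other solution satisfies (\ref{law}). If $\gamma=\gamma_\ell$, every other solution approaches a closed curve $\frac12v^2+P(u)=\mathrm{const}>0$.
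\item[(c)] If $\gamma=\gamma_\ell$, $k=-1$ and $n\geq4$, then $a^{3\gamma_c}\epsilon$ is bounded along every solution, and it has a positive limit when $n>4$.
\end{enumerate}
\end{theorem}

We first study the solutions for which $\epsilon^{1/n}$ is at most of order $a^{-b}$, then those for which it is at most of order $a^{-\beta}$. The theorems are deduced in Section \ref{end}.

\subsection{Motion around the displaced minimum}

\begin{proposition}\label{disp}
Let $\alpha_0>0$ and $b<\beta$.
\begin{enumerate}
\item[(i)] If $b\neq q_0$, every solution with $\epsilon=O(a^{-nb})$ is locked.
\item[(ii)] If $b=q_0$, then $\frac12v^2+P(u)$ has a finite limit along every solution.
\item[(iii)] If $b\geq q_0$, exactly one solution is locked.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the rescaled system.} Since $s'=-bs$ and $s\omega^2=\alpha_0\sigma$, system (\ref{plane}) becomes
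\[
u'=bu+\frac\omega Hv,\qquad v'=\Big(\frac{nb}2-3\Big)v-\frac\omega H\big(P_u+sB\big),
\]
where $B(u,s)$ is defined by
\[
P_u+sB=|u|^{n-2}u\,\frac{ng(su)+su\,g_\phi(su)}{\lambda}-\frac{\alpha(su)A(su)}{\alpha_0}.
\]
The constraint reads $H^2/\omega^2=\delta^2+s^2D$, with
\[
\delta^2=\frac{s}{3\alpha_0}+\frac{|k|}{a^2\omega^2},\qquad
3D=\frac{v^2}2+\frac{|u|^ng(su)}{\lambda}+\frac{A(su)-1}{\alpha_0s}.
\]
Both $B$ and $D$ are bounded by a power of $2+|u|+|v|$, up to a constant factor. They are smooth for $u\neq0$, including at $s=0$.

The positive function $\delta(N)$ does not depend on the solution. Put $\zeta=s/\delta^2\in(0,3\alpha_0]$. Then
\[
-\frac{2\delta'}{\delta}=b\,\frac{\zeta}{3\alpha_0}+\big(2-b(n-2)\big)\Big(1-\frac{\zeta}{3\alpha_0}\Big),\qquad
\zeta'=-\Big(b+\frac{2\delta'}\delta\Big)\zeta.
\]
For $k=0$ we have $\zeta=3\alpha_0$. For $k=-1$ the hypothesis $b<\beta$ gives $2-b(n-2)>0$. In both cases $-\delta'/\delta$ lies between two positive constants, $\zeta'$ is bounded, and
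\begin{equation}
\int_N^\infty\delta^{j}\,dN\lesssim\delta(N)^{j}\qquad\text{for each }j>0.\label{tail}
\end{equation}

We have $\omega/H=1/\delta+\delta Q$, where $Q=\delta^{-2}[(1+\delta^2\zeta^2D)^{-1/2}-1]$ is regular at $\delta=0$. In terms of $w=v+b\delta u$ the system is
\begin{equation}
u'=\frac w\delta+\delta h_1,\qquad w'=\mu w-\frac{P_u}{\delta}+\delta h_2,\qquad\mu=\frac{n+2}2(b-q_0),\label{osc}
\end{equation}
with
\[
h_1=Qv,\qquad h_2=\Big(3-\frac{nb}2+\frac{\delta'}\delta\Big)bu-\zeta B-Q(P_u+\delta^2\zeta B)+b\delta h_1.
\]
Thus the rescaled field is a fast oscillator whose friction changes sign at $b=q_0$. Since $s=\delta^2\zeta$, the $h_i$ are functions of $(u,w,\delta,\zeta)$. They are polynomially bounded in $(u,w)$ as long as $\delta^2\zeta^2|D|\leq1/2$. They are smooth for $(u,w,\delta)$ near $(1,0,0)$ and $\zeta\in[0,3\alpha_0]$.

\emph{Step 2: proof of (i) and (ii).} The energy $E=\frac12w^2+P(u)$ satisfies
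\begin{equation}
E'=\mu w^2+\delta(wh_2+P_uh_1).\label{en}
\end{equation}
In case (i), $u$ and $w$ are bounded, so the last term is integrable. As $\mu\neq0$ and $E$ is bounded, $w^2$ is integrable and $E$ converges. Moreover
\[
\big(\delta(u-1)w\big)'=w^2-(u-1)P_u+O(\delta),
\]
and $0\leq P\leq(u-1)P_u$ by convexity. Hence $P$ is integrable, and so is $E$. The limit of $E$ must then be zero, and the solution is locked.

In case (ii), $\mu=0$, and Proposition \ref{alt}(ii) gives $|u|+|w|=O(e^{\eta N})$ for all $\eta>0$. Since $\delta$ decays exponentially, the right hand side of (\ref{en}) is integrable. So $E$ converges, $u$ and $w$ are bounded, and $w-v\to0$.

\emph{Step 3: a rate for locked solutions when $\mu\geq0$.} Let $\Lambda^2=P_{uu}(1)=n-1$, $\Lambda>0$, and $h_i^0(N)=h_i(1,0,\delta,\zeta)$. The $h_i^0$ and their derivatives are bounded. We remove the leading forcing terms by the shift
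\[
x=u-1-\delta^2h_2^0/\Lambda^2,\qquad\widetilde w=w+\delta^2h_1^0.
\]
This gives
\begin{equation}
x'=\frac{\widetilde w}\delta+e_1,\qquad\widetilde w'=\mu\widetilde w-\frac{P_u(1+x)}\delta+e_2,\label{shift}
\end{equation}
where
\begin{align*}
e_1&=\delta(h_1-h_1^0)-(\delta^2h_2^0)'/\Lambda^2,\\
e_2&=\delta h_2-\frac{P_u(u)-P_u(1+x)}\delta-\mu\delta^2h_1^0+(\delta^2h_1^0)'.
\end{align*}
At $x=\widetilde w=0$ the terms of order $\delta$ cancel, so $e_i=O(\delta^2)$ there. In a fixed neighborhood of this point the derivatives of $e_i$ with respect to $(x,\widetilde w)$ are $O(\delta)$.

Along a locked solution $\widetilde E=\frac12\widetilde w^2+P(1+x)\asymp x^2+\widetilde w^2$ tends to zero. As $\mu\geq0$, equations (\ref{shift}) imply $-\widetilde E'\lesssim\delta\widetilde E+\delta^2\widetilde E^{1/2}$. Let $S(N)$ be the supremum of $\widetilde E^{1/2}$ on $[N,\infty)$. Integrating to infinity and using (\ref{tail}), we find $S^2\lesssim\delta S^2+\delta^2S$. Hence every locked solution satisfies
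\begin{equation}
|x|+|\widetilde w|=O(\delta^2).\label{rate}
\end{equation}

\emph{Step 4: proof of (iii).} In the complex variable $z=\Lambda x+i(\widetilde w-\mu\delta x/2)$, system (\ref{shift}) takes the form
\begin{equation}
z'=\Big(\frac\mu2-\frac{i\Lambda}\delta\Big)z+F(z,N),\label{cplx}
\end{equation}
\[
F=\Lambda e_1+i\Big[e_2-\frac{\mu\delta}2e_1+\Big(\frac{\mu^2\delta}4-\frac{\mu\delta'}2\Big)x-\frac{P_u(1+x)-\Lambda^2x}{\delta}\Big].
\]
We have $F(0,N)=O(\delta^2)$, and the real derivative of $F$ with respect to $z$ is $O(\delta+|z|/\delta)$. On the disc $|z|\leq\delta^{3/2}$ the Lipschitz constant of $F$ is therefore $O(\delta^{1/2})$, and $F=O(\delta^2)$. Consider the equation
\begin{equation}
z(N)=-\int_N^\infty\exp\Big[-\int_N^\tau\Big(\frac\mu2-\frac{i\Lambda}\delta\Big)\Big]F(z(\tau),\tau)\,d\tau\label{int}
\end{equation}
on the complete space of continuous functions on $[N_1,\infty)$ with $|z|\leq\delta^{3/2}$, equipped with the uniform distance. The exponential has modulus at most one. By (\ref{tail}), the right hand side is $O(\delta^2)$, and it depends on $z$ with Lipschitz constant $O(\delta(N_1)^{1/2})$. For every large $N_1$ it is thus a contraction of this space. Its fixed point solves (\ref{cplx}) and is a locked solution.

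Conversely, by (\ref{rate}) any locked solution belongs to this space for large $N_1$. Since $z\to0$, variation of constants shows that it satisfies (\ref{int}). Any two locked solutions therefore agree at late times, and by Lemma \ref{liou} they coincide.
\end{proof}

\subsection{Negative curvature and $n\geq4$}

In this case $\beta\leq q_0\leq1$, with equalities exactly for $n=4$. We use the Emden-Fowler rescaling, which was applied to test fields in \cite{lisc,ent}.

\begin{proposition}\label{milne}
Let $k=-1$, $n\geq4$ and $b\geq\beta$. Then $a^{n\beta}\epsilon$ is bounded along every solution. Moreover:
\begin{enumerate}
\item[(i)] If $n>4$ and $b>\beta$, it tends to $\frac{3\beta}n(\beta(2-\beta)/\lambda)^\beta$ for almost every solution.
\item[(ii)] If $n>4$, $b=\beta$ and $\alpha_0\neq0$, it has a positive limit for every solution.
\item[(iii)] If $n=4$ and $b>\beta$, it has a positive lower limit for almost every solution.
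\end{enumerate}
\end{proposition}

\begin{proof}
In this proof we define $u,v,w$ by $\phi=a^{-\beta}u$, $y=a^{-\beta-1}v$ and $w=v+\beta u$. Since $n\beta=2\beta+2$, we have $a^{n\beta}\epsilon=\frac12v^2+|u|^ng(\phi)$, and
\[
u'=\beta u+\frac v{aH},\qquad v'=(\beta-2)v-\frac{a^{(n-1)\beta}(V_\phi-\alpha\rho)}{aH}.
\]
As $3\gamma=(n-1)b\geq\beta+2$, the constraint gives
\[
0\leq(aH)^2-1\lesssim a^{-2\beta}(v^2+|u|^n)+a^{-\beta}.
\]
Also $a^{(n-1)\beta}\alpha\rho=ca^{(n-1)(\beta-b)}\alpha(\phi)A(\phi)$. Put $\kappa=c\alpha_0$ if $b=\beta$, and $\kappa=0$ if $b>\beta$. Then
\begin{equation}
u'=w+e_1,\qquad w'=-2(1-\beta)w-M_u+e_2,\label{ef}
\end{equation}
\[
M(u)=\frac\lambda n|u|^n-\frac{\beta(2-\beta)}2u^2-\kappa u.
\]
For some $\chi>0$ the remainders $e_i$ are bounded by $e^{-\chi N}$ times a polynomial in $|u|+|w|$. Their derivatives with respect to $(u,w)$ are $O(e^{-\chi N})$ on bounded sets.

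By Proposition \ref{alt}(i,ii), $|u|+|w|=O(e^{\eta N})$ for all $\eta>0$. Hence $E=\frac12w^2+M(u)$ satisfies
\[
E'=-2(1-\beta)w^2+O(e^{-\chi N/2}).
\]
Since $\beta\leq1$ and $M\to\infty$ as $|u|\to\infty$, the energy $E$ converges and $(u,w)$ is bounded. This proves the first assertion.

Let $n>4$. Then $w^2$ is integrable and $w'$ is bounded, so $w\to0$ and $u'\to0$. Integrating the second equation of (\ref{ef}) over $[N,N+1]$ gives $M_u(u)\to0$. As $M$ has finitely many critical points, $u$ converges to one of them, $u_\infty$, and
\[
a^{n\beta}\epsilon\to\frac{\beta^2}2u_\infty^2+\frac\lambda n|u_\infty|^n.
\]
If $\kappa\neq0$ then $u_\infty\neq0$, which proves (ii). If $\kappa=0$, either $u_\infty=0$ or $\lambda|u_\infty|^{n-2}=\beta(2-\beta)$, and the second possibility gives the value in (i).

To complete (i) we show that the solutions with $u_\infty=0$ form a null family. With $X=u+v/2$ the equations are $X'=\beta X+\cdots$ and $v'=(\beta-2)v+\cdots$. The omitted terms have an arbitrarily small Lipschitz constant on a small ball about the origin, for $N\geq N_1$ with $N_1$ large. For two solutions that stay in this ball for $N\geq N_1$, the function $\Theta=(\Delta X)^2-(\Delta v)^2$ thus obeys $\Theta'\geq\beta[(\Delta X)^2+(\Delta v)^2]\geq\beta\Theta$. Since $\Theta$ is bounded, $\Theta(N_1)\leq0$. The data of these solutions at $N_1$ therefore lie on a Lipschitz graph, which has zero area. Lemma \ref{liou} and a union over integer $N_1$ prove (i).

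Let $n=4$ and $b>\beta=1$. The invariant measure is now $du\,dw$. The solutions with $|E|\leq\eta$ for all $N\geq N_1$ have measure at most the area of $\{|E|\leq\eta\}$. These families increase with $N_1$, so the same bound holds for the solutions with $E\to0$. Letting $\eta\to0$, we see that the latter form a null family. Every other solution eventually stays away from $u=w=0$, where $E$ vanishes. This proves (iii).
\end{proof}

\subsection{Proof of the theorems}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{alt}, every solution satisfies
\[
\epsilon=O\big(a^{-nb+\eta}+a^{-3\gamma_c+\eta}\big)\qquad\text{for all }\eta>0.
\]
Since $nb>3\gamma$ and $\rho\sim ca^{-3\gamma}$, this proves (a). Since $3\gamma_c>2$ for all $n>1$, it also gives $\epsilon=o(\rho+a^{-2})$, and (c) follows from the constraint. Now let $\gamma>\gamma_\ell$. If $k=0$ or $n<4$, then $\min\{b,\beta\}>q_0$ and $3\gamma_c=nq_0$, so (b) is Proposition \ref{alt}(iii). Otherwise $b>\beta$ and $3\gamma_c=n\beta$, and (b) is Proposition \ref{milne}(i,iii).
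\end{proof}

\begin{proof}[Proof of Theorem \ref{lock}]
If $\gamma<\gamma_\ell$, then $b<\min\{q_0,\beta\}$, and (a) follows from Propositions \ref{alt}(i) and \ref{disp}(i). In (b) we have $q_0\leq b<\beta$, so Proposition \ref{disp}(iii) provides the unique locked solution. If $b>q_0$, a solution violating (\ref{law}) has $\epsilon=O(a^{-nb})$ by Proposition \ref{alt}(iii), and it is locked by Proposition \ref{disp}(i). If $b=q_0$, the limit in Proposition \ref{disp}(ii) vanishes only for the locked solution. Part (c) is the case $b=\beta$ of Proposition \ref{milne}.
\end{proof}

\begin{remark}\label{rad}
For radiation the coupling in (\ref{conf}) vanishes identically. If $\alpha\equiv0$, $k=0$ and $\gamma\geq\gamma_c$, there is again exactly one exception to (\ref{law}), namely $\phi\equiv0$. Indeed, the term $\sigma r$ is then absent from the first line of (\ref{vir}), so the error is $O(r\epsilon+a^{-3\gamma/2}r^{1+n/2})$. With $a^{-3\gamma/2}$ in place of $a^{-1}$, the proof of Proposition \ref{alt} applies to any $q>0$ with $q(n-2)\leq3\gamma$. As $\gamma_c>2(n-2)/n$, we may take $q>6/n>q_0$. Since $\epsilon'=-3y^2\geq-6\epsilon$, the alternative $\epsilon=O(a^{-nq})$ then forces $\epsilon\equiv0$.
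\end{remark}

For $n=2$, $k=0$ and the coupling (\ref{conf}), the exceptional solution allowed in \cite{gimi} thus exists, and for $\gamma\neq4/3$ it has $\epsilon\sim\alpha^2\rho^2/(2\lambda)$. For dust, $\epsilon/\rho$ has a finite positive limit along all solutions but one, and every positive limit occurs. Neither component dominates generically in that case, in contrast with the possibility raised in \cite[Remark 3]{gimi}.

\subsection{Application to $f(R)$ gravity}

Let $f(R)=R+\xi|R|^m$ with $\xi>0$ and $m>1$. Near $R=0$ the transformation (\ref{conf}) is invertible and gives
\[
V(\phi)=\frac{\xi(m-1)}2\,e^{-2\sqrt{2/3}\,\phi}\left|\frac{e^{\sqrt{2/3}\,\phi}-1}{\xi m}\right|^{m/(m-1)}.
\]
This has the form (\ref{pot}) with $n=m/(m-1)$. For flat models the thresholds are
\[
\gamma_c=\frac{2m}{3m-2},\qquad\gamma_\ell=\frac2{3m-2}.
\]
The first is the value found by averaging in \cite{bit}. The second decides whether the Jordan frame curvature $R$ asymptotically obeys the trace equation of General Relativity. The fluid densities of the two frames have ratio $f_R^2\to1$, so either may be used in the following statement.

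\begin{corollary}
Let $k=0$ and $\gamma\neq4/3$. If $\gamma<2/(3m-2)$, then $R/\rho\to4-3\gamma$ for every solution. If $\gamma>2/(3m-2)$, this holds for exactly one solution, and $R/\rho$ is unbounded along all the others.
\end{corollary}

\begin{proof}
By (\ref{conf}), $V_\phi=(2f-Rf_R)/(\sqrt6f_R^2)\sim R/\sqrt6$. A locked solution has $V_\phi\sim\alpha\rho$, so $R/\rho\to4-3\gamma$. By Theorem \ref{lock}, it remains to exclude $R=O(\rho)$ for a solution with $b>q_0$ that satisfies (\ref{law}). Such a solution would have $\phi=O(a^{-b})$ and hence $V=o(\epsilon)$. Then $|y|\asymp a^{-nq_0/2}$, and $y$ would eventually have a fixed sign. Since $H^2\lesssim a^{-nq_0}+a^{-(n-1)b}\lesssim a^{-(n-1)q_0}$, we would obtain
\[
|\phi|=\int_N^\infty\frac{|y|}H\,dN\gtrsim a^{-q_0/2},
\]
which contradicts $\phi=O(a^{-b})$.
\end{proof}

Thus for $\gamma_\ell<\gamma<\gamma_c$ the fluid governs the expansion in the conformal frame, while the Jordan frame curvature generically fails to follow the fluid density. Negative spatial curvature can also reverse the hierarchy of the two matter components. For dust and $n>6$, for example, $\epsilon/\rho\to0$ in every flat model, whereas $\epsilon/\rho\to\infty$ in almost every negatively curved one.

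Two questions are not settled here. Outside the ranges of Theorem \ref{lock}(b) and Remark \ref{rad}, we have shown that the exceptional solutions form a null family but have not described that family. Closed models, in which recollapse competes with the approach to the minimum, require a separate analysis.

\end{document}
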